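\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist{topsep=2pt,leftmargin=*}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\One}[1]{\mathbf{1}[#1]}
\newcommand{\vstar}{v^{\star}}
\newcommand{\req}{\mathtt{Req}}
\newcommand{\blk}{\mathtt{Blk}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dmmf}{\textsf{DMMF}}

\title{The Exact Robustness of Dynamic Max-min Fairness\\ under Correlated Values}
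\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In each round, the \emph{dynamic max-min fair} (DMMF) mechanism gives a shared resource to the requesting agent who has won least relative to her fair share. We determine how much an agent can guarantee under DMMF when her values follow a hidden Markov model and the other agents are adversarial. For a small share and decorrelation parameter $\gamma$, Fikioris, Banerjee and Tardos placed the guaranteed fraction of ideal utility between roughly $\gamma/4$ and $\gamma/(1+\gamma)$. We show that a fixed threshold gives an agent with share $\alpha$ the fraction $\gamma/(1+(1-\alpha)\gamma)$, at all times and with constant additive loss. This is optimal for every $\alpha$ and $\gamma$ if the other agents can learn her past values. If they see only her past requests, it is optimal up to a relative error exponentially small in $\gamma/\alpha$. We also give a formula for the optimal guarantee in every individual instance, against opponents who know the past hidden states. For any fixed bounded value distribution, the agent obtains a $1-o(1)$ fraction of her ideal utility whenever $\alpha/\gamma\to0$. Such guarantees for DMMF previously required her requests to be independent across rounds.
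\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that several research groups share a computing cluster, and that each day an administrator hands it to one of them, free of charge. Any rule for doing so must cope with three features of the problem.
\begin{itemize}
\item \emph{Private values:} Only the group itself knows what today's slot is worth to it.
\item \emph{Persistent demand:} A group facing a deadline needs the cluster on consecutive days, so its past behavior predicts its future needs.
\item \emph{Unreliable competitors:} The other groups may be careless, selfish, or in collusion.
\end{itemize}

In the standard model, an agent has a \emph{fair share} $\alpha$ of the resource. Let $\vstar(\beta)$ be her per-round utility from receiving her favorite $\beta$ fraction of the rounds. Her benchmark is the \emph{ideal utility} $\vstar(\alpha)$ of \cite{GBI21}. A guarantee is \emph{robust} if it holds however the other agents act.

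Fikioris, Banerjee and Tardos \cite{FBT25} proved robust guarantees for the \emph{dynamic max-min fair} (\dmmf) mechanism, which serves the requesting agent with the fewest wins relative to her share. They let values depend on a hidden Markov chain with \emph{decorrelation parameter} $\gamma$, where $\gamma=1$ means independence across rounds. Their main theorem \cite[Theorem 3.1]{FBT25} says that an agent who requests in her top $\beta$ quantile has, by round $\tau$, expected utility at least
\begin{equation}\label{eq:old}
\gamma\,\frac{\alpha-(1-\alpha)\beta(1-\gamma)}{\alpha+(1-\alpha)\beta\gamma}\;\vstar(\beta)\,\tau-\frac{\vstar(\beta)}{\alpha+\beta}.
\end{equation}

This leaves three questions. First, for $\alpha\ll\gamma\ll1$ the best choice of $\beta$ gives a worst-case fraction of about $\gamma/4$ of the ideal utility, while the upper bound of \cite{FBT25} is $\gamma/(1+\gamma)$. What is the right fraction? Second, for $\gamma=1$ and well-behaved distributions, \eqref{eq:old} gives almost all of the ideal utility as $\alpha\to0$. In general, however, it never gives more than a $\gamma/(1-\alpha)$ fraction.\footnote{With $x=(1-\alpha)\beta/\alpha$, the coefficient in \eqref{eq:old} is $\gamma\frac{1-x(1-\gamma)}{1+\gamma x}\le\gamma/\max\{1,x\}$. By monotonicity and concavity, $\vstar(\beta)\le\max\{1,x\}\,\vstar(\alpha)/(1-\alpha)$.} Does correlation destroy efficiency in large markets? Third, even with independent values, could an adaptive strategy guarantee more than \eqref{eq:old} for some distribution?

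\subsection{Our results}

We answer all three questions, without changing the mechanism.

\paragraph{Main result: The optimal guarantee}
We show that a single fixed threshold guarantees
\begin{equation}\label{eq:new}
\frac{\alpha\gamma}{\alpha+(1-\alpha)\beta\gamma}\;\vstar(\beta)\,\tau-\frac{\vstar(\beta)}{\alpha+\beta}
\end{equation}
for all $\beta$ and $\tau$ at once (Theorem~\ref{thm:main}). Thus the negative term in the numerator of \eqref{eq:old} can be deleted. The guarantee holds even against an \emph{informed} adversary, who knows all of the agent's past states and values. Against this adversary, the coefficient in \eqref{eq:new} is optimal for \emph{every} triple $(\alpha,\beta,\gamma)$, among all strategies. Two special cases answer the first two questions.
\begin{itemize}
\item \textbf{Worst-case distributions} (Corollary~\ref{cor:worst}): The optimal fraction of ideal utility is $\frac{\gamma}{1+(1-\alpha)\gamma}$. For $\gamma=1/2$ and $\alpha\to0$ this is $1/3$, where \eqref{eq:old} gives $0.172$.
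\item \textbf{Bounded distributions} (Corollary~\ref{cor:large}): The fraction tends to $1$ whenever $\alpha/\gamma\to0$. If the density varies by a factor of at most $\lambda$, the fraction is at least $1-\sqrt{2\lambda\alpha/\gamma}$.
\end{itemize}

\paragraph{The value of every instance}
For each hidden Markov model, we express the best per-round guarantee against an informed adversary as a maximum over one real variable, and show that a fixed threshold attains it (Theorem~\ref{thm:value}). For independent values it equals the best rate in \eqref{eq:old}, so the answer to the third question is no. We also identify the worst correlation for any given value distribution (Corollary~\ref{cor:chain}).

\paragraph{Unknown distribution and correlation}
Our threshold depends on $\gamma$ and on the value distribution. For bounded values we give a strategy that knows neither. With high probability it attains the leading term of \eqref{eq:new} at all times, with loss $O(\sqrt{\tau\log\tau})$ (Theorem~\ref{thm:free}).

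\paragraph{Impossibility results for weaker adversaries}
When $\gamma\gg\alpha$, the adversary's information hardly matters. If she sees only past requests, the fraction $\frac{\gamma}{1+(1-\alpha)\gamma}$ is optimal up to a factor $1+O(e^{-\gamma/(4\alpha)})$ (Theorem~\ref{thm:requests}). If she sees only past winners, the best rate in \eqref{eq:new} is optimal up to a factor $1+2\alpha/\gamma$, for each bounded distribution separately (Theorem~\ref{thm:alloc}). Some such error is necessary against these two adversaries, and we do not determine their exact constants (Remark~\ref{rem:gap}).

\subsection{Challenges and Techniques}

We start from an invariant of \cite{FBT25}: each round that the agent wins lets the others block her in at most $c=(1-\alpha)/\alpha$ rounds. The proof of \eqref{eq:old} bounds her utility from below and her number of wins from above, and it pays for correlation in both steps. We instead split the value of each win into a threshold $\theta$ and a surplus above it, as in the analysis of prophet inequalities \cite{SC84,KW12}. The threshold part compensates her for the $c$ blocked rounds, at $\theta/c$ each. Extra wins are then harmless, and correlation enters only through the surplus.

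The upper bounds must handle an agent who changes her behavior over time, for example by staying silent until the others can no longer block. Our adversary therefore adjusts $\theta$ slowly with her remaining blocking capacity, in the style of the drift-plus-penalty method \cite{Nee10}. This reduces every upper bound to a game with no capacity constraint (Lemma~\ref{lem:price}). When the adversary sees only requests, the agent can also hide her state or fake a demand. We counter both with a randomized clock that makes such deviations unprofitable.

\subsection{Related Literature}

The closest work is \cite{FBT25}, from which we take the model, the invariant and the two-state hard instance. To our knowledge, its guarantees were the best known for \dmmf\ under correlated values. Equilibria of \dmmf\ under independent values are studied in \cite{OBFT25}.

A parallel line of work designs other mechanisms for independent values. With artificial currencies, the robust fraction rose from $1/2$ \cite{GBI21,BFT23} to $2-\sqrt2$ \cite{LHFBT25} and then $5/8$ \cite{LFBT26}. Cs\'oka's fair-floor guarantee \cite{Cso26} implies the optimal fraction $1-1/e$, up to a sublinear loss. These mechanisms beat \dmmf\ in the worst case when $\gamma=1$, and our optimality claims concern \dmmf\ only. Robust mechanisms also exist for dynamic types whose evolution the designer knows \cite{CLRT24}, and for queued jobs that expire at a known rate \cite{LOFBT26}. In contrast, \dmmf\ needs no model of the values and no horizon.

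Setting a threshold equal to the opportunity cost of time is classical in foraging theory \cite{Cha76}. Learning such a threshold from i.i.d.\ offers is studied in \cite{BGPS21}. Theorem~\ref{thm:free} uses the same principle, in a setting where an adversary selects which of the correlated offers are available.

\section{Online Public Resource Allocation with Correlated Values}\label{sec:model}

There are $n\ge2$ agents with positive shares $\alpha_j$ summing to $1$, and one item in each round $t=1,2,\dots$. We fix an agent $i$, drop her subscript, and call the other agents the \emph{adversary}. We write $[\tau]=\{1,\dots,\tau\}$, $x^+=\max\{x,0\}$, and
\[
c=\frac{1-\alpha}{\alpha}.
\]

\subsection{Agent and Adversary Model}

The agent's states $S[0],S[1],\dots$ form an irreducible and aperiodic Markov chain on a finite set $\calS$. The chain has kernel $p$ and starts from its stationary distribution $\pi$. Given the states, her values $V[t]\sim\calF_{S[t]}$ are independent and nonnegative, with finite means. We call $(p,(\calF_s)_s)$ an \emph{instance}. Its \emph{value distribution} is $\calF=\sum_s\pi(s)\calF_s$. The instance is \emph{$\gamma$-decorrelated} if
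\[
p(s',s)\ge\gamma\pi(s)\qquad\text{for all }s',s\in\calS .
\]
Unless stated otherwise, $\gamma\in(0,1]$. One example is the \emph{sticky kernel} $p(s',s)=\gamma\pi(s)+(1-\gamma)\One{s=s'}$. For $\calF$ with finite support, the \emph{sticky instance} of $\calF$ uses this kernel with $\pi=\calF$ and $V[t]=S[t]$.

In each round, all agents simultaneously decide whether to request the item. Both sides know the instance and may randomize. The agent may use the entire past, as well as $S[t]$ and $V[t]$. We consider three adversaries, in increasing order of strength.
\begin{itemize}
\item An \emph{allocation-observing} adversary knows the winners of earlier rounds.
\item A \emph{request-observing} adversary also knows the requests of earlier rounds.
\item An \emph{informed} adversary also knows $S[0],\dots,S[t-1]$ and $V[1],\dots,V[t-1]$ in round $t$.
\end{itemize}
The guarantees of Section~\ref{sec:guar} hold against all three. The same is true of \eqref{eq:old}, whose proof conditions on $S[t-1]$.

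\subsection{The Dynamic Max-Min Fair Mechanism}

Let $A_j[t]$ be the number of rounds in $[t]$ won by agent $j$. Before round $t$, \dmmf\ sorts the agents by increasing $(A_j[t-1]+1)/\alpha_j$, breaking ties by any public rule that depends only on past allocations. The first requesting agent in this order wins.

Let $\req[t]$ indicate that the agent requests. Let $\blk[t]$ indicate that someone ahead of her requests. We call the round \emph{blocked} if $\blk[t]=1$ and \emph{open} otherwise. Her win indicator and her utility are
\[
W[t]=\req[t](1-\blk[t]),\qquad U[t]=V[t]W[t].
\]
Let $\calH[t]$ consist of everything that happened before round $t$, together with the adversary's requests in round $t$. It determines $\blk[t]$. Given $\calH[t]$, the state $S[t]$ has law $p(S[t-1],\cdot)$ and $V[t]\sim\calF_{S[t]}$.

\begin{lemma}[{\cite[Lemma 3.11]{FBT25}}]\label{lem:inv}
On every sample path and for every $\tau$, $\sum_{t\in[\tau]}\blk[t]\le c\,(A[\tau]+1)$.
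\end{lemma}
\begin{proof}
The winner of a blocked round is ahead of the agent. If $t\le\tau$ is the last blocked round won by $j$, then $A_j[t]/\alpha_j\le(A[t-1]+1)/\alpha$. Hence $j$ wins at most $\alpha_j(A[\tau]+1)/\alpha$ blocked rounds in $[\tau]$. Now sum over $j\ne i$.
\end{proof}

\begin{definition}
An adversary \emph{holds the agent to $u$} if for every $\eps>0$ she has a strategy and a constant $C_\eps$ such that $\sum_{t\in[T]}\E[U[t]]\le(u+\eps)T+C_\eps$ for all $T$ and all strategies of the agent.
\end{definition}

\subsection{Ideal Utility and Surplus}

The \emph{$\beta$-ideal utility} $\vstar(\beta)$ is the maximum of $\E[V\rho(V)]$ over $\rho:\mathbb R_+\to[0,1]$ with $\E[\rho(V)]\le\beta$, where $V\sim\calF$. For $\theta\ge0$, define the expected surplus and its conditional version by
\[
R(\theta)=\E_{V\sim\calF}\big[(V-\theta)^+\big],\qquad
R_s(\theta)=\E\big[(V[t]-\theta)^+\mid S[t-1]=s\big].
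\]
These functions are continuous and non-increasing, and they vanish at infinity. In a $\gamma$-decorrelated instance, $R_s(\theta)\ge\gamma R(\theta)$ for every $s$. Let $u_\gamma\ge0$ be the unique solution of
\[
u_\gamma=\gamma R(c\,u_\gamma),
\]
and denote the coefficient in \eqref{eq:new} by
\[
\kappa(\beta)=\frac{\alpha\gamma}{\alpha+(1-\alpha)\beta\gamma}=\frac{\gamma}{1+c\gamma\beta}.
\]

\begin{lemma}\label{lem:dual}
$u_\gamma=\max_{\beta\in[0,1]}\kappa(\beta)\vstar(\beta)$.
\end{lemma}
\begin{proof}
Let $\theta=cu_\gamma$. Since $V\rho(V)\le\theta\rho(V)+(V-\theta)^+$, we have
\[
\vstar(\beta)\le\theta\beta+R(\theta)=(c\beta+1/\gamma)u_\gamma=u_\gamma/\kappa(\beta).
\]
Equality holds for $\beta=\PR[V>\theta]$, using $\rho(V)=\One{V>\theta}$.
\end{proof}

\section{Optimal Performance Guarantees for \dmmf}\label{sec:guar}

\begin{definition}[Threshold strategies]
Under the \emph{$\theta$-threshold strategy}, the agent requests in round $t$ if and only if $V[t]>\theta$.
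\end{definition}

In the language of \cite{FBT25}, this is the $\beta$-aggressive strategy with $\beta=\PR[V>\theta]$. It uses neither the hidden state nor the history. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Fix any share profile and any $\gamma\in(0,1]$.
\begin{enumerate}[label=(\alph*)]
\item In every $\gamma$-decorrelated instance, the $cu_\gamma$-threshold strategy guarantees, for all $\tau\ge1$ and all $\beta\in(0,1]$,
\[
\sum_{t\in[\tau]}\E[U[t]]\;\ge\;u_\gamma(\tau-c)^+\;\ge\;\frac{\alpha\gamma}{\alpha+(1-\alpha)\beta\gamma}\,\vstar(\beta)\,\tau-\frac{\vstar(\beta)}{\alpha+\beta}.
\]
\item For every $\beta\in(0,1]$ and $\eps>0$, there is a sticky instance with $\vstar(\beta)>0$ in which an informed adversary holds the agent to $(\kappa(\beta)+\eps)\vstar(\beta)$.
\end{enumerate}
\end{theorem}

Both parts follow from an exact solution of each instance. Define
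\[
\Phi(\theta)=\sum_{s\in\calS}\pi(s)\min\Big\{\frac\theta c,\;R_s(\theta)\Big\},\qquad \Phi^\star=\max_{\theta\ge0}\Phi(\theta).
\]
The maximum exists because $\Phi$ is continuous and nonnegative, and vanishes at infinity.

\begin{theorem}\label{thm:value}
Fix any share profile and any instance.
\begin{enumerate}[label=(\alph*)]
\item The $\theta$-threshold strategy guarantees $\sum_{t\in[\tau]}\E[U[t]]\ge\Phi(\theta)\tau-\theta$ for every $\tau$.
\item An informed adversary holds the agent to $\Phi^\star$.
\end{enumerate}
\end{theorem}

We first derive consequences. Part (a) of each theorem is proved in Section~\ref{ssec:proof}, and part (b) of each in Section~\ref{ssec:informed}.

\subsection{Robustness of \dmmf\ under Independent Valuations}

If $\gamma=1$ then $R_s=R$ for all $s$, so $\Phi(\theta)=\min\{\theta/c,R(\theta)\}$. This is largest where the two terms meet, which gives $\Phi^\star=u_1$. Moreover, the adversary in the proof of Theorem~\ref{thm:value}(b) uses the state only through $R_s$, so here she does not need to see it.

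\begin{corollary}[Independent Values]\label{cor:iid}
For i.i.d.\ values from any distribution, and against each of the three adversaries, the best per-round utility that the agent can guarantee in the long run is
\[
\max_{\beta\in[0,1]}\frac{\alpha}{\alpha+\beta-\alpha\beta}\,\vstar(\beta).
\]
\end{corollary}

The lower bound here is due to \cite{FBT25}. The corollary adds that it cannot be improved for any distribution.

\subsection{Robustness and Efficiency of \dmmf\ under Correlated Valuations}

Taking $\beta=\alpha$ in Theorem~\ref{thm:main} gives the worst-case fraction of ideal utility.

\begin{corollary}[Worst-case Distributions]\label{cor:worst}
In every $\gamma$-decorrelated instance, the agent can guarantee for every $\tau$
\[
\sum_{t\in[\tau]}\E[U[t]]\ge\frac{\gamma}{1+(1-\alpha)\gamma}\,\vstar(\alpha)\,(\tau-c).
\]
Against an informed adversary, this fraction is optimal for every $\alpha$ and $\gamma$.
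\end{corollary}

Unlike the coefficient in \eqref{eq:old}, $\kappa(\beta)$ stays positive when $\beta\gg\alpha$. This yields near-optimal utility in large markets. The next two corollaries are proved in Appendix~\ref{app:cor}.

\begin{corollary}[Bounded Distributions]\label{cor:large}
Let $\calF$ be a fixed distribution with bounded support and positive mean. Then $u_\gamma\ge(1-o(1))\vstar(\alpha)$ as $\alpha/\gamma\to0$. If $\calF$ is supported on an interval where its density lies in $[\lambda_1,\lambda_2]$, with $\lambda_1>0$ and $\lambda=\lambda_2/\lambda_1$, then
\[
u_\gamma\ge\Big(1-\sqrt{2\lambda\alpha/\gamma}\Big)\vstar(\alpha).
\]
\end{corollary}

The case $\gamma=1$ of the last bound is \cite[Corollary 3.4]{FBT25}. As in that paper, such bounds control the Price of Anarchy for $n$ symmetric agents. The optimal welfare per round is at most $n\vstar(1/n)$, and in equilibrium each agent gets at least her guarantee. So for long horizons the Price of Anarchy is at most $1+1/\gamma-1/n$. For densities as above, it is $1+O(1/\sqrt{\gamma n})$ as $\gamma n\to\infty$.

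We can also find the worst correlation for a given value distribution. Let
\[
\Psi(\theta)=\E_{V\sim\calF}\Big[\min\Big\{\frac\theta c,\;\gamma R(\theta)+(1-\gamma)(V-\theta)^+\Big\}\Big].
\]

\begin{corollary}[Worst-case Correlation]\label{cor:chain}
For $\gamma\in[0,1]$, every $\gamma$-decorrelated instance with value distribution $\calF$ has $\Phi(\theta)\ge\Psi(\theta)$ for all $\theta$. For $\gamma>0$, the infimum of $\Phi^\star$ over these instances is $\max_\theta\Psi(\theta)$.
\end{corollary}

This is useful even at $\gamma=0$, where \eqref{eq:old} and \eqref{eq:new} give nothing. There, the threshold $\theta=(1-\alpha)x$ gives $\Phi(\theta)\ge\alpha x\,\PR[V\ge x]$. For values uniform on $[0,1]$ and $x=1/2$, the agent thus gets a quarter of her ideal utility under any correlation.

\subsection{Robustness of Thresholds (Proof of Theorems \ref{thm:main}(a) and \ref{thm:value}(a))}\label{ssec:proof}

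\begin{proof}[Proof of Theorem~\ref{thm:value}(a)]
Under the $\theta$-threshold strategy,
\[
U[t]=\theta W[t]+(1-\blk[t])(V[t]-\theta)^+ .
\]
By Lemma~\ref{lem:inv}, $\sum_{t\in[\tau]}W[t]\ge\frac1c\sum_{t\in[\tau]}\blk[t]-1$. Hence, on every sample path,
\[
\sum_{t\in[\tau]}U[t]\;\ge\;\sum_{t\in[\tau]}\Big(\blk[t]\,\frac\theta c+(1-\blk[t])(V[t]-\theta)^+\Big)-\theta .
\]
Given $\calH[t]$, the $t$-th summand has expectation $\theta/c$ if the round is blocked, and $R_{S[t-1]}(\theta)$ if it is open. Either way, this is at least the minimum of the two. Since $S[t-1]\sim\pi$, the summand has expectation at least $\Phi(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
For $\theta=cu_\gamma$ and every $s$, we have $R_s(\theta)\ge\gamma R(\theta)=u_\gamma=\theta/c$. So $\Phi(\theta)=u_\gamma$. The first inequality now follows from Theorem~\ref{thm:value}(a), since utilities are nonnegative. By Lemma~\ref{lem:dual}, $u_\gamma(\tau-c)^+\ge\kappa(\beta)\vstar(\beta)(\tau-c)$. Finally, $c\kappa(\beta)=\big(\frac1{c\gamma}+\beta\big)^{-1}\le\frac1{\alpha+\beta}$.
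\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:main}(a) needs only $\E[(V[t]-\theta)^+\mid\calH[t]]\ge\gamma R(\theta)$. It therefore applies to any value process whose conditional law is always at least $\gamma\calF$, whether or not the process is Markov or stationary.
\end{remark}

\subsection{Distribution independent policies}

Suppose that values lie in $[0,1]$ and that the agent knows neither $\calF$ nor $\gamma$. From the past winners she can tell which rounds were open. Let $N[t]$ be the number of open rounds in $[t]$, and let $G[t]$ be her total utility in $[t]$. Define
\[
M[t]=N[t]+c\,(A[t]+1).
\]
This counts the open rounds and all the blocking that her wins allow, whether or not it has happened yet. She estimates $u_\gamma$ optimistically by her utility per unit of $M[t]$. For $\delta\in(0,1/4]$, let
\[
\eta_k=\sqrt{\frac{\ln(2k^2/\delta)}{2\alpha k}},\qquad B_k=1+\sum_{j\in[k]}\eta_j .
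\]

\begin{theorem}\label{thm:free}
Suppose that the agent requests in round $t$ if and only if
\[
V[t]>c\,\frac{G[t-1]+B_{N[t-1]}}{M[t-1]}.
\]
In every $\gamma$-decorrelated instance with values in $[0,1]$, with probability at least $1-\delta$,
\[
\sum_{t\in[\tau]}U[t]\ge u_\gamma\tau-\sqrt{\frac{2\tau\ln(2\tau^2/\delta)}{\alpha}}\qquad\text{for all }\tau\ge1 .
\]
\end{theorem}

The proof is in Appendix~\ref{app:free}.

\section{Impossibility Results}\label{sec:imp}

The results of this section hold for every $n$, every share profile and every tie-breaking rule. They all use one reduction.

\subsection{Removing the adversary's capacity constraint}

In the \emph{$\theta$-priced game} there is no mechanism, and the adversary chooses $\blk[t]$ freely. Her information is as before; in particular, an allocation-observing adversary sees the past values of $W$ and $\blk$. The agent's \emph{score} in round $t$ is
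\[
Y[t]=\frac\theta c\,\blk[t]+(V[t]-\theta)W[t].
\]
Call a blocking rule \emph{$(u,C)$-good} if the following holds whenever the rule is started. For every history, every strategy of the agent and every $m$, the conditional expected score over the next $m$ rounds is at most $um+C$.

\begin{lemma}\label{lem:price}
Fix an instance, one of the three adversaries, and $u,C\ge0$. If she has a $(u,C)$-good rule in the $\theta$-priced game for every $\theta\ge0$, then she holds the agent to $u$ under \dmmf.
\end{lemma}

\begin{proof}
To block a round, the adversary lets one agent ahead of $i$ request. In other rounds she makes no request. Her total number of wins then equals the number of blocked rounds. Define her \emph{stock} by
\[
Z[t]=cA[t]-\sum_{t'\in[t]}\blk[t'] .
\]
She can block round $t+1$ whenever $Z[t]\ge n$. Indeed, if nobody is ahead of $i$, then $A_j[t]+1\ge\alpha_j(A[t]+1)/\alpha$ for all $j\ne i$, and summing gives $Z[t]\le n-1-c$. For any price $\theta$ we also have the identity
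\begin{equation}\label{eq:identity}
U[t]=Y[t]+\frac\theta c\,\big(Z[t]-Z[t-1]\big).
\end{equation}

Fix $\eps>0$. Choose $\Theta$ with $\max_sR_s(\Theta)\le\eps$, a positive integer $m\ge C/\eps$, and $\eta=2c\alpha^2\eps/m$. Let
\[
\vartheta(z)=\big(\Theta-\eta\,(z-n-m)^+\big)^+,\qquad \Gamma(z)=\int_0^z\vartheta(x)\,dx .
\]
The function $\vartheta$ is $\eta$-Lipschitz, and $\Gamma$ is bounded above.

Split time into epochs of $m$ rounds. An epoch that starts with stock $z$ is given the price $\vartheta(z)$. If $z\le n+m$, the price is $\Theta$ and the adversary does not block, so the expected score is at most $\eps$ per round. If $z>n+m$, she starts her good rule for the price $\vartheta(z)$. This is feasible because the stock stays above $n$ during the epoch. In both cases, the first $m'\le m$ rounds of the epoch have conditional expected score at most $(u+\eps)m'+C$.

Let $z'$ be the stock after these rounds. Since $|z'-z|\le m/\alpha$,
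\[
\vartheta(z)(z'-z)\le\Gamma(z')-\Gamma(z)+\frac{\eta m^2}{2\alpha^2}=\Gamma(z')-\Gamma(z)+c\eps m .
\]
By \eqref{eq:identity}, the expected utility in these rounds is at most
\[
(u+\eps)m'+2\eps m+\E[\Gamma(z')-\Gamma(z)]/c .
\]
Summing over the epochs that cover $[T]$ gives at most $(u+3\eps)T+2\eps m+\sup\Gamma/c$.
\end{proof}

\subsection{Impossibility results for informed adversaries}\label{ssec:informed}

\begin{proof}[Proof of Theorem~\ref{thm:value}(b)]
In the $\theta$-priced game, block round $t$ if and only if $R_{S[t-1]}(\theta)>\theta/c$. An open round scores at most $(V[t]-\theta)^+$. So the conditional expected score is at most $f(S[t-1])$, where $f(s)=\min\{\theta/c,R_s(\theta)\}$. This function takes values in $[0,\max_sR_s(0)]$, and its mean under $\pi$ is $\Phi(\theta)\le\Phi^\star$. The rule is therefore $(\Phi^\star,C)$-good with
\[
C=\max_sR_s(0)\cdot\sum_{k\ge0}\max_s\|p^k(s,\cdot)-\pi\|_1 .
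\]
The sum is finite because the chain converges geometrically. Now apply Lemma~\ref{lem:price}.
\end{proof}

The extremal instance adds rare large values to a constant base value. The large values are spread over many scales, so that no single threshold gains from their persistence.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Fix an integer $J\ge1/\beta$. Let $H=2^j$ with probability $2^{-j}/J$ for each $j\in[J]$, and let $H=0$ otherwise. Then $\E[H]=1$, and for every $y\ge0$,
\[
\PR[H>y]\le\frac1J,\qquad y\,\PR[H>y]\le\frac2J .
\]
Take the sticky instance of $V=c\gamma+H$. Since $\PR[H>0]\le\beta$, we have $\vstar(\beta)=1+c\gamma\beta$, and so $\kappa(\beta)\vstar(\beta)=\gamma$.

If $\theta\le c\gamma$, then $\Phi(\theta)\le\theta/c\le\gamma$. Now let $\theta=c\gamma+y$ with $y>0$. Every state $v\le\theta$ has $R_v(\theta)=\gamma R(\theta)\le\gamma$. For the other states we bound the minimum by $\theta/c$, and get
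\[
\Phi(\theta)\le\gamma+\frac{c\gamma+y}{c}\,\PR[H>y]\le\gamma+\frac{\gamma+2/c}{J}.
\]
For large $J$, the claim follows from Theorem~\ref{thm:value}(b).
\end{proof}

\subsection{Impossibility results for weaker adversaries}

The two theorems below are proved in Appendix~\ref{app:imp}.

\begin{theorem}\label{thm:requests}
Suppose that $c\kappa(\beta)\ge4$, and let $\delta=e^{1-c\kappa(\beta)/2}$. In the sticky instance of the Bernoulli distribution with mean $\beta$, a request-observing adversary holds the agent to
\[
\frac{\kappa(\beta)}{1-2\delta}\,\vstar(\beta).
\]
\end{theorem}

We have $c\kappa(\alpha)\ge\frac{\gamma}{2\alpha}-\frac12$. So for $\gamma\ge9\alpha$, Corollary~\ref{cor:worst} is optimal against this adversary up to a factor $1+O(e^{-\gamma/(4\alpha)})$.

The adversary would like to block until the agent's run of high values ends, but the agent need not reveal when it does. So after a request, the adversary first blocks, and then opens rounds with increasing probability. A new request during this second phase restarts the clock. An agent with high value loses by waiting, because her run may end. An agent with zero value loses by requesting, because she may win a worthless round.

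\begin{theorem}\label{thm:alloc}
For every $\calF$ with bounded support and every $\eps>0$, there is a $\gamma$-decorrelated instance with value distribution $\calF$ in which an allocation-observing adversary holds the agent to
\[
\Big(1+\frac{2\alpha(1-\gamma)}{\gamma}\Big)u_\gamma+\eps .
\]
\end{theorem}

For example, let $\calF$ be uniform on $[0,1]$. Then $\theta=cu_\gamma$ solves $(1-\theta)^2=2\theta/(c\gamma)$, and $u_\gamma/\vstar(\alpha)=(1+O(\alpha))\,\theta$. So as $\alpha/\gamma\to0$, the loss $\sqrt{2\alpha/\gamma}$ in Corollary~\ref{cor:large} is asymptotically exact against all three adversaries.

\begin{remark}\label{rem:gap}
Theorem~\ref{thm:main}(b) does not extend to the weaker adversaries over the whole parameter range. If the agent always requests, their actions are independent of her values. By Lemma~\ref{lem:inv} she wins at least $\alpha(\tau-c)$ rounds, so she gets an $\alpha$ fraction of her ideal utility. This exceeds $\kappa(\alpha)$ when $\gamma\le\alpha$.

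The optimal fraction against these adversaries is thus at least $\max\{\alpha,\kappa(\alpha)\}$. By \cite[Theorem 5.2]{FBT25}, it is at most $\gamma/\big((1-\alpha)(1+\gamma-(1-\gamma)^c)\big)$. As $\alpha\to0$, the ratio of these two bounds tends to $1$ if $\gamma/\alpha\to0$ or $\gamma/\alpha\to\infty$. If $\gamma/\alpha\to x\in(0,\infty)$, it tends to $\min\{1,x\}/(1-e^{-x})\le e/(e-1)$.
\end{remark}

\section{Conclusion}

Against opponents who know her past, an agent's best guarantee under \dmmf\ is $\Phi^\star$ per round, and a fixed threshold attains it. In the worst case this is a $\gamma/(1+(1-\alpha)\gamma)$ fraction of her ideal utility. For a fixed bounded distribution it is almost all of her ideal utility once $\alpha\ll\gamma$. It remains open to find the exact constant against opponents who see only requests or winners. In large markets, this question affects the leading term only when $\gamma$ and $\alpha$ have the same order.

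\appendix

\section{Deferred proofs from Section \ref{sec:guar}}

\subsection{Proofs of the corollaries}\label{app:cor}

\begin{proof}[Proof of Corollary~\ref{cor:large}]
Let $\bar v$ be the top of the support, so that $\vstar(\alpha)\le\alpha\bar v$. By Lemma~\ref{lem:dual}, for every $\beta\in(0,1]$,
\begin{equation}\label{eq:large}
\frac{u_\gamma}{\vstar(\alpha)}\ge\frac{\gamma\beta}{\alpha+\gamma\beta}\cdot\frac{\vstar(\beta)}{\beta\bar v}\ge\frac{\vstar(\beta)}{\beta\bar v}-\frac{\alpha}{\gamma\beta}.
\end{equation}
As $\beta\to0$ we have $\vstar(\beta)/\beta\to\bar v$. Taking $\beta=\sqrt{\alpha/\gamma}$ proves the first claim.

Under the density bounds, the value at quantile $1-x$ is at least $\bar v-x/\lambda_1$, and $\lambda_2\bar v\ge1$. Hence
\[
\vstar(\beta)\ge\beta\bar v-\frac{\beta^2}{2\lambda_1}\ge\beta\bar v\Big(1-\frac{\lambda\beta}2\Big).
\]
Let $\beta=\sqrt{2\alpha/(\lambda\gamma)}$. If $\beta\le1$, then \eqref{eq:large} gives the second claim. If $\beta>1$, the claimed bound is negative and holds trivially.
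\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chain}]
For $\gamma=1$ we have $\Phi=\Psi$, so let $\gamma<1$. Write $p(s,s')=\gamma\pi(s')+(1-\gamma)\tilde p(s,s')$. Then $\tilde p$ is a Markov kernel that preserves $\pi$. Draw $S\sim\pi$, then $S'\sim\tilde p(S,\cdot)$, and then $V\sim\calF_{S'}$. We have $V\sim\calF$ and
\[
R_S(\theta)=\E\big[\gamma R(\theta)+(1-\gamma)(V-\theta)^+\mid S\big].
\]
Since $x\mapsto\min\{\theta/c,x\}$ is concave, Jensen's inequality gives $\Phi(\theta)\ge\Psi(\theta)$.

For the converse, partition $[0,b)$ into finitely many intervals of length at most $\eps$, add the cell $[b,\infty)$, and discard cells of probability zero. Use the cells as states, with $\pi(s)=\calF(s)$ and the sticky kernel. Let $\calF_s$ be $\calF$ conditioned on $s$. Then $S'=S$ above. Let $V'$ be a copy of $V$ that is independent of it given $S$. Both $x\mapsto\min\{\theta/c,x\}$ and $v\mapsto(v-\theta)^+$ are $1$-Lipschitz. So for every $\theta$,
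\[
\Phi(\theta)-\Psi(\theta)\le\E|V-V'|\le\eps+2\,\E\big[V\One{V\ge b}\big].
\]
Now let $\eps\to0$ and $b\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:free}}\label{app:free}

Write $u=u_\gamma$ and $\theta=cu$. Since $R(1)=0$, we have $\theta\le1$. By Lemma~\ref{lem:inv}, $M[\tau]\ge\tau$. As $A[\tau]\le N[\tau]$, there are infinitely many open rounds. The quantities $N$, $G$ and $M$ change only in open rounds. Let $V_k$ be the value in the $k$-th open round, and let $G_k,M_k$ be the totals after it, with $G_0=0$ and $M_0=c$. Define
\[
D_k=G_k+B_k-uM_k,\qquad \xi_k=(V_k-\theta)^+-u .
\]
Whether round $t$ is the $k$-th open round is determined by $\calH[t]$. So, given the past, $\xi_k$ has mean at least $\gamma R(\theta)-u=0$. It lies in the interval $[-u,1-u]$.

We have $D_0=1-\theta\ge0$. The threshold in the $(k+1)$-th open round is $\theta+cD_k/M_k$. If $D_k\ge0$, then using $M_k\ge k+c$,
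\begin{align*}
D_{k+1}&=D_k+(V_{k+1}-\theta)\One{V_{k+1}>\theta+cD_k/M_k}-u+\eta_{k+1}\\
&\ge D_k-\frac{cD_k}{M_k}+\xi_{k+1}+\eta_{k+1}\;\ge\;\frac{k}{k+c}\,D_k+\xi_{k+1}+\eta_{k+1}.
\end{align*}
Define $X_0=0$ and $X_{k+1}=\frac k{k+c}X_k+\xi_{k+1}+\eta_{k+1}$. If every $X_k$ is nonnegative, then induction gives $D_k\ge X_k\ge0$ for all $k$.

Fix $k\ge1$. Unrolling the recursion gives
\[
X_k=\sum_{j\in[k]}w_j(\xi_j+\eta_j),\qquad w_j=\prod_{l=j}^{k-1}\frac{l}{l+c}\in(0,1].
\]
By induction on $k$, the total weight is $w=\sum_jw_j=\frac{k+c}{1+c}\ge\alpha k$. Since $\ln(2/\delta)>2$, the sequence $\eta_j$ is decreasing. The Azuma--Hoeffding inequality and $\sum_jw_j^2\le w$ give
\[
\PR[X_k<0]\le\PR\Big[\sum_jw_j\xi_j<-\eta_kw\Big]\le\exp\Big(-\frac{2\eta_k^2w^2}{\sum_jw_j^2}\Big)\le e^{-2\eta_k^2\alpha k}=\frac{\delta}{2k^2}.
\]
So with probability at least $1-\delta$, every $D_k$ is nonnegative. On this event,
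\[
G[\tau]\ge uM[\tau]-B_{N[\tau]}\ge u\tau-B_\tau\qquad\text{for all }\tau .
\]
Finally, let $\Lambda=\sqrt{\ln(2\tau^2/\delta)/(2\alpha)}\ge1$. Then $B_\tau\le1+\Lambda(2\sqrt\tau-1)\le2\Lambda\sqrt\tau$, which is the claimed loss. \qed

\section{Deferred proofs from Section \ref{sec:imp}}\label{app:imp}

Throughout this appendix, $\zeta=1-\gamma$, with the convention $0^0=1$.

\subsection{Proof of Theorem \ref{thm:requests}}

Let $q=\gamma\beta$. In this instance $V[t]=S[t]\in\{0,1\}$ and $\vstar(\beta)=\beta$. Given the past, $S[t]$ has mean $q+\zeta S[t-1]$. Define
\[
L=\frac{c}{1+cq},\qquad K=\Big\lfloor\frac L2-\frac1\gamma\Big\rfloor,\qquad X=\frac1{1+cq-2\delta},\qquad u=qX .
\]
Then $1/L=1/c+q$ and $\gamma L=c\kappa(\beta)\ge4$. It follows that $1\le K\le c$ and
\[
\zeta^{K+1}\le e^{-\gamma(K+1)}\le\delta\le1/e .
\]
Also $u\le\kappa(\beta)\beta/(1-2\delta)$. By Lemma~\ref{lem:price}, it suffices to give a $(u,1+X)$-good rule for every price $\theta$.

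If $\theta\le cu$, always block. If $\theta\ge1$, never block. From now on let $cu<\theta<1$, and put
\[
\sigma=X-1+\theta=2\delta X+(\theta-cu).
\]
From this expression, and from $\theta>cqX\ge cq/(1+cq)$, we get
\begin{equation}\label{eq:facts}
\delta X\le\frac\sigma2,\qquad 0<\frac\theta c-u\le\frac\sigma c,\qquad \theta\ge qL .
\end{equation}

\paragraph{The rule}
The adversary keeps a clock $k\in\{0,\dots,K\}$, which starts at $K$. Let $x_k=\zeta^{K-k}X$. Call position $k$ \emph{active} if $k=K$ or $\theta x_k\ge\sigma$. At position $k$, she leaves the round open with probability
\[
a_k=\begin{cases}\dfrac{x_k-\sigma}{1-\theta}&\text{if $k$ is active,}\\[6pt] 0&\text{otherwise.}\end{cases}
\]
Thus $a_K=1$, and $\sigma/\theta\le a_k\le1$ for active $k<K$. If $k$ is active and the agent requests, the clock moves to $0$, whether or not she wins. Otherwise it moves to $k^+=\min\{k+1,K\}$.

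\paragraph{The potential}
Let
\[
d_k=(1-a_k)\frac\theta c+qx_k-u,\qquad g_k=\sum_{j=k}^Kd_j .
\]
For active $k$ we have $x_k=a_kX+(1-a_k)\sigma$. So by \eqref{eq:facts},
\[
d_k=(1-a_k)\Big(\frac\theta c-u+q\sigma\Big)\in\Big[0,\frac\sigma L\Big].
\]
In particular $d_K=0$, and $g_k=d_k+g_{k^+}$ for every $k$.

For inactive $k$ we have $0\le d_k\le\sigma/L+qx_k$. The inactive $x_k$ form a geometric sequence with ratio $\zeta$ and with terms below $\sigma/\theta$. Their sum is therefore at most $\sigma/(\theta\gamma)$. Hence every $g_k$ is nonnegative, and
\begin{equation}\label{eq:g0}
g_0\le\frac{K\sigma}{L}+\frac{q\sigma}{\theta\gamma}\le\frac\sigma L\Big(K+\frac1\gamma\Big)\le\frac\sigma2 .
\end{equation}
Moreover, $qx_k\le u$ gives $d_k\le\theta/c$, so $g_0\le K\theta/c\le\theta$. Together with \eqref{eq:g0}, this shows that
\begin{equation}\label{eq:fake}
g_0\le a_k\theta\qquad\text{for every active }k .
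\end{equation}

\paragraph{One round}
Consider a round with clock $k$, value $s\in\{0,1\}$, request $r\in\{0,1\}$ and next clock position $k'$. We claim that
\begin{equation}\label{eq:key}
a_k\,r\,(s-\theta)+g_{k'}+\zeta x_{k'}s\;\le\;g_{k^+}+x_ks .
\end{equation}
There are three cases.
\begin{itemize}
\item If $r=0$ or $k$ is inactive, then the first term vanishes, $k'=k^+$, and $\zeta x_{k^+}\le x_k$.
\item If $k$ is active and $r=s=1$, the left side is $x_k-\sigma+g_0+\zeta^{K+1}X$. This is at most $x_k$ by \eqref{eq:facts} and \eqref{eq:g0}.
\item If $k$ is active, $r=1$ and $s=0$, the left side is $g_0-a_k\theta$. This is at most $0$ by \eqref{eq:fake}.
\end{itemize}

Let $P[t]=g_k+\zeta x_kS[t-1]$, where $k$ is the clock at the start of round $t$. Given the earlier rounds, the adversary's coin in round $t$ is independent of $S[t]$ and $\req[t]$. So, conditioned on the earlier rounds, \eqref{eq:key} gives
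\[
\E\big[Y[t]+P[t+1]\big]\le(1-a_k)\frac\theta c+g_{k^+}+x_k\big(q+\zeta S[t-1]\big)=u+P[t].
\]
Since $0\le P[t]\le1+X$, summing over rounds shows that the rule is $(u,1+X)$-good. \qed

\subsection{Proof of Theorem \ref{thm:alloc}}

First let $\calF$ have finite support, and take its sticky instance. Put
\[
u=\Big(1+\frac{2\alpha\zeta}{\gamma}\Big)u_\gamma,\qquad \ell=\Big\lfloor\frac1\alpha\Big\rfloor,\qquad h(v)=\frac{(v-cu_\gamma)^+}{1-\zeta^\ell}.
\]
Then $1/(2\alpha)\le\ell\le c+1$. The mean of $h$ under $\calF$ is $\bar h=u_\gamma/(\gamma(1-\zeta^\ell))$. Since $1-\zeta^\ell\ge\gamma\ell\zeta^{\ell-1}$, we have
\[
\frac1{1-\zeta^\ell}\le1+\frac{\zeta}{\gamma\ell}\le1+\frac{2\alpha\zeta}{\gamma},
\]
and so $\gamma\bar h\le u$.

If $\theta\le cu$, the adversary always blocks. If $\theta>cu$, she blocks exactly the $\ell-1$ rounds that follow each win. In the second case, split time into \emph{steps}, each consisting of an open round and the blocked rounds after it. Consider a step whose open round has value $v$, and let $V'$ be the value in the next open round.

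If the agent does not request, the step has length $1$ and score $0$, and
\[
\E[h(V')]=\zeta h(v)+\gamma\bar h\le h(v)+u .
\]
If she requests, the step has length $\ell$ and score $v-(c+1-\ell)\theta/c\le v-(c+1-\ell)u$. Also
\[
\E[h(V')]=\zeta^\ell h(v)+(1-\zeta^\ell)\bar h=h(v)-(v-cu_\gamma)^++u_\gamma/\gamma .
\]
The score plus $\E[h(V')]$ is thus at most $h(v)+\ell u+(c+1/\gamma)u_\gamma-(c+1)u$. This is at most $h(v)+\ell u$, because $c+1/\gamma=(c+1)(1+\alpha\zeta/\gamma)$.

So consider, at the start of each step, the score so far, plus $h$ of the current value, minus $u$ times the elapsed time. This is a supermartingale. Stop it at the first step that starts after round $m$. The stopping adds fewer than $\ell$ rounds, which are all blocked and so have nonnegative score. The rule is therefore $(u,\,u\ell+\max_vh(v))$-good. By Lemma~\ref{lem:price}, an allocation-observing adversary holds the agent to $u$.

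Now let $\calF$ be any distribution with bounded support. Let $\calF'$ be the law of $V\sim\calF$ rounded up to a multiple of $\eps'$. Use the states and kernel of the sticky instance of $\calF'$, and draw $V[t]$ from $\calF$ conditioned on rounding to $S[t]$. This instance has value distribution $\calF$, and $V[t]\le S[t]$. An agent in the sticky instance of $\calF'$ can simulate these draws, so the bound for $\calF'$ applies. By Lemma~\ref{lem:dual}, the rounding increases $u_\gamma$ by at most $\eps'$. Taking $\eps'$ small enough completes the proof. \qed

\end{document}
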